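# An elementary proof of Fourier decay for bunched attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Leclerc's theorem that equilibrium states on nonlinear bunched attractors have polynomial Fourier decay in the unstable direction. The only dynamical inputs are the stable manifold theorem, Markov partitions and Gibbs measures. We use no sum–product theorem, inverse theorem, Dolgopyat estimate, renewal theorem or large deviation bound. The main new step is a half-page proof of Fourier decay outside a sparse set of frequencies. Two appendices, independent of the proof, show how the bunching hypothesis must be read in low regularity.

## 1. Introduction

### The theorem

Let $f$ be a $C^{2+\alpha}$ Axiom A diffeomorphism of a closed Riemannian manifold, and let $\Omega$ be an attractor with $\dim E^u=1$. Write $\partial_u$ for the arclength derivative along unstable leaves. For a point $p$ of period $n$, put $\hat\lambda(p)=\frac1n\log|\partial_uf^n(p)|$. Leclerc [L1] considers two conditions.

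- **(NL)** The numbers $\hat\lambda(p)$, for periodic $p\in\Omega$, span an infinite-dimensional space over $\mathbb Q$.
- **(B)** $|\partial_uf|\,\|df|_{E^s}\|<1$ on $\Omega$.

His Definition 1.2 states that (B) makes the stable lamination $C^{2+\alpha}$. His proof uses (B) only in this form:

- **(H)** The local stable holonomies between unstable leaves are uniformly $C^{2+\alpha}$, for some $\alpha>0$.

**Theorem 1.** *Assume (NL) and (H). Let $\mu$ be the equilibrium state of a Hölder potential on $\Omega$. There is $\varepsilon_0>0$ such that, for all real $\chi\in C^\alpha$ and $\phi\in C^{1+\alpha}$ with $\inf_{\operatorname{supp}\chi}|\partial_u\phi|>0$,*
$$\Big|\int_\Omega e^{i\xi\phi}\chi\,d\mu\Big|\le C_{\phi,\chi}(1+|\xi|)^{-\varepsilon_0}\qquad(\xi\in\mathbb R).$$

This is [L1, Theorem 1.2], with the same measures, phases and amplitudes, and with bunching in the form used there. We state it this way because the implication (B) ⇒ (H), which [L1] quotes without proof, requires enough smoothness.

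**Proposition A.** *If $f$ is $C^{2+\beta}$, $0<\beta<1$, and $|\partial_uf|\,\|df|_{E^s}\|^\beta<1$ on $\Omega$, then (H) holds. In particular, (B) implies (H) when $f$ is $C^3$.*

**Proposition B.** *For small $\alpha>0$, there is a $C^{2+\alpha}$ example satisfying (NL) and (B) for which polynomial decay fails.*

Thus Theorem 1 covers every case in which the argument of [L1] applies. If (B) is taken only as an inequality, without its stated consequence, the statement in [L1] is false for small $\alpha$.

### Previous proofs and what is new

The proof in [L1] follows Bourgain–Dyatlov [BD] and Sahlsten–Stevens [SS]. It combines Bourgain's sum–product estimate, Dolgopyat's spectral gap and large deviations. Other approaches to this and related problems remove some of these tools.

- Leclerc [L2] replaces Dolgopyat's estimate by a direct argument, but keeps sum–product. See also [L3].
- Algom, Rodriguez Hertz and Wang [ARW] avoid sum–product, but use Dolgopyat's method and renewal theory.
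- Baker, Khalil and Sahlsten [BKS] combine Dolgopyat's estimate with *flattening*, that is, decay outside a sparse set of frequencies. For self-similar measures, flattening is due to Kaufman [Ka] and Tsujii [T]. The general results of Rossi–Shmerkin [RS] and Khalil [Kh] rest on inverse theorems from additive combinatorics.
- Lequen and Sahlsten [LS] avoid all these tools for Patterson–Sullivan measures, but need dimension greater than $1/2$.

To my knowledge, the proof below is the first that avoids all these tools with no restriction on dimension. The new ingredient is the proof of flattening in §2. It rests on the observation that the concentration function of a sum of $k$ independent copies is submultiplicative across scales, with a loss only linear in $k$.

The overall scheme is that of [Ka, BKS]. Lemma 3 adapts the usual non-integrability argument [AGY], and Lemma 4 follows an idea of [BD, L2]. Both are proved here.

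Throughout, $\hat m(t)=\int e^{itx}dm(x)$, and $c,C$ denote positive constants. We decrease $\alpha\in(0,1)$ so that it serves for $f$, (H), $\phi$ and $\chi$.

## 2. Flattening

Let $Z$ be a closed set of one-sided sequences over a finite alphabet, $P$ a probability measure on $Z$, and $X:Z\to\mathbb R$ a continuous function. For a nonempty cylinder $w$, including $Z$ itself, put $r_w=\operatorname{diam}X(w)$.

Call $(P,X)$ **$K$-regular** if $K^{-1}\le r_Z\le K$ and, whenever $w'\subset w$ is longer than $w$ by $j\ge1$ letters,
$$P(w')\ge K^{-j}P(w),\qquad K^{-j}r_w\le r_{w'}\le Ke^{-j/K}r_w .$$
Say that $w$ has **size $r$** if $r/K\le r_w\le r$. In that case let $m_{w,r}$ be the law of $(X-\min_wX)/r$ conditioned on $w$. Let $\mathcal M$ be the set of all these measures. They are supported in $[0,1]$.

**Lemma 2.** *Let $(P,X)$ be $K$-regular.*

*(a) There are $C$ and $\kappa\in(0,1)$, depending only on $K$, such that $P(X\in I)\le C|I|^\kappa$ for every interval $I$.*

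*(b) For each $\varepsilon\in(0,1)$ there are $C,\eta>0$, depending only on $K$ and $\varepsilon$, with the following property. For $m\in\mathcal M$ and $T\ge1$, the set $\{|t|\le T:|\hat m(t)|>T^{-\eta}\}$ meets at most $CT^\varepsilon$ of the intervals $[j,j+1)$, $j\in\mathbb Z$.*

*Proof.* Let $0<\rho\le1$. A cylinder of size $r$ splits into finitely many cylinders of size $\rho r$: subdivide until the diameter is first at most $\rho r$. Hence:

> (∗) A variable with law in $\mathcal M$ can be written as $Y+\rho X'$. Conditionally on the subcylinder, $Y$ is constant and the law of $X'$ is in $\mathcal M$.

**Step 1: there is $\theta=\theta(K)\in(0,1)$ such that $|\hat m(t)|\le\theta$ for all $m\in\mathcal M$ and $|t|\ge1$.** Fix $j$ with $Ke^{-j/K}\le1/4$, and let $m=m_{w,r}$. Take two subcylinders of $w$, longer by $j$ letters, on which $X$ attains $\min_wX$ and $\max_wX$. Each has conditional probability at least $K^{-j}$, and their images are at least $r/(2K)$ apart. So
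$$1-|\hat m(1)|^2=\iint(1-\cos(x-y))\,dm(x)\,dm(y)\ge K^{-2j}\Big(1-\cos\frac1{2K}\Big).$$
This treats $t=\pm1$. For general $t$, apply (∗) with $\rho=1/|t|$.

**Step 2: one scale.** Fix an integer $k$, to be chosen, and put $\rho=\theta^k$. Define
$$Q(\delta)=\sup\ \mathbb P(S\in I),\qquad S=X_1+\dots+X_k .$$
The supremum is over intervals $I$ of length $\delta$ and independent $X_i$ with laws in $\mathcal M$, not necessarily equal.

We use Esseen's smoothing argument [E]. The Fejér kernel $\rho\int_{|t|\le1/\rho}(1-\rho|t|)e^{itx}dt$ is nonnegative, and is at least $1/2$ for $|x|\le\rho/2$. So for $|I|=\rho$, Step 1 gives
$$\mathbb P(S\in I)\le2\rho\int_{|t|\le1/\rho}|\mathbb Ee^{itS}|\,dt\le2\rho\,(2+2\theta^k/\rho).$$
Thus $Q(\rho)\le8\rho$.

**Step 3: all scales.** Let $|I|=\rho\delta$ with $\delta\le1$. Apply (∗) to each $X_i$ and condition on the $k$ subcylinders. The $X_i'$ are then independent with laws in $\mathcal M$, so the conditional probability of $S\in I$ is at most $Q(\delta)$.

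After this conditioning, $S$ varies by at most $k\rho$. So whenever the conditional probability is nonzero, $S$ is certain to lie in the $k\rho$-neighbourhood of $I$. That neighbourhood has length at most $(2k+1)\rho$. Therefore
$$Q(\rho\delta)\le Q\big((2k+1)\rho\big)\,Q(\delta)\le8(2k+1)\rho\,Q(\delta).$$
Choose $k$ so large that $8(2k+1)\le\theta^{-k\varepsilon/2}=\rho^{-\varepsilon/2}$. Iteration gives
$$Q(\delta)\le\rho^{-1}\delta^{1-\varepsilon/2}\qquad(0<\delta\le1).$$

**Step 4: conclusion.** For $m\in\mathcal M$ we have $m(I)^k\le Q(k|I|)\le kQ(|I|)$. Taking $m=m_{Z,r_Z}$ and $\varepsilon=1/2$ proves (a).

For (b), let $S,S'$ be independent with law $m^{*k}$. Then
$$\int|\hat m(t)|^{2k}e^{-t^2/(2T^2)}dt=\sqrt{2\pi}\,T\,\mathbb Ee^{-T^2(S-S')^2/2}\le CT\,Q(1/T)\le CT^{\varepsilon/2}.$$
Since $\hat m$ is $1$-Lipschitz, each interval counted in (b) contributes at least $cT^{-(2k+1)\eta}$ to the integral. Take $\eta=\varepsilon/(4k+2)$. ∎

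## 3. Standard coding

This section recalls classical facts, for which see [Bo, Chapters 1, 3 and 4]. Local unstable manifolds are uniformly $C^{2+\alpha}$, and they lie in $\Omega$ because $\Omega$ is an attractor. Passing to a power of $f$ on each mixing component preserves the hypotheses, so we assume $f|_\Omega$ is mixing.

A Markov partition $\{R_b\}$ of small diameter gives a mixing subshift of finite type $\Sigma$ and a coding $\pi:\Sigma\to\Omega$. Every periodic point has a periodic code, and $\mu=\pi_*\tilde\mu$ for a shift-invariant Gibbs measure $\tilde\mu$. We write a sequence with $\omega_0=b$ as $(a,x)$, with past $a=(\omega_j)_{j\le0}\in\Sigma_b^-$ and future $x=(\omega_j)_{j\ge0}\in\Sigma_b^+$.

**The measure.** On $\Sigma_b^-\times\Sigma_b^+$ we have the product structure
$$d\tilde\mu=\varrho(a,x)\,dP_b(a)\,d\nu_b(x).\tag{1}$$
The probability measures $P_b$ and $\nu_b$ give each cylinder at least a fixed fraction of the mass of its parent. The density $\varrho$ is bounded, and varies by $O(e^{-cn})$ as $x$ ranges over a cylinder of length $n$.

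Indeed, by the Ruelle–Perron–Frobenius theorem there is a positive Hölder function $p$ such that, given $x$, the letters $a_{-n},\dots,a_{-1}$ have probability $\prod_{j=1}^np(a_{-j}\dots a_{-1}x)$. Take $P_b$ to be this conditional law at one fixed $x$, and $\nu_b$ to be the law of the future given $\omega_0=b$.

**The geometry.** Fix a local unstable manifold through an interior point of $R_b$. Let $U_b$ be its intersection with $R_b$, and let $J_b\subset\Omega$ be the smallest arc containing $U_b$. Using arclength, regard $J_b$ as an interval of positive length.

A future $x$ determines a local stable manifold, which meets $U_b$ at a point $X(x)$. The map $X:\Sigma_b^+\to U_b$ is continuous and onto. A past $a$ determines a local unstable manifold, and we let $\gamma_a$ be the stable holonomy from $J_b$ into it. Thus
$$\pi(a,x)=\gamma_a(X(x)).$$
By (H), the curves $\gamma_a$ are uniformly $C^{2+\alpha}$ and $|\gamma_a'|\asymp1$.

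From now on, concatenation of words identifies the shared letter. By the Markov property, an admissible word $u=u_0\dots u_n$ defines an inverse branch $g_u:J_{u_n}\to J_{u_0}$ with
$$f^{-n}\gamma_{au}=\gamma_a\circ g_u,\qquad X(ux)=g_u(X(x)),\qquad g_{uv}=g_u\circ g_v .$$
In particular, $C^{-n}\le|g_u'|\le Ce^{-cn}$.

## 4. Nonlinearity

Put $\tau=\log|\partial_uf|$. For a regular $C^2$ parametrization $\gamma$ of an unstable arc, define
$$N_\gamma=\lim_{n\to\infty}\big(\log|(f^{-n}\gamma)'|\big)'=(\log|\gamma'|)'-\sum_{j\ge1}(\tau\circ f^{-j}\gamma)' ,$$
and set $D_a=N_{\gamma_a}$. The function $\tau$ is $C^{1+\alpha}$ along unstable leaves, and $f^{-j}$ contracts them exponentially. So the series converges, and $\sup_a\|D_a\|_{C^\alpha}<\infty$.

The definition gives $N_{f\gamma}=N_\gamma$ and $N_{\gamma\circ g}=g'\,(N_\gamma\circ g)+g''/g'$. Hence
$$D_{au}=g_u'\,(D_a\circ g_u)+g_u''/g_u'.\tag{2}$$
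In particular $g_u''/g_u'$ is uniformly bounded, so $\sup|g_u'|\asymp\inf|g_u'|$.

For $t\in J_b$, let $d(t)=\operatorname{diam}\{D_a(t):a\in\Sigma_b^-\}$. This function is continuous. By (2),
$$\operatorname{diam}\{D_a(t):a\text{ ends in }u\}=|g_u'(t)|\,d(g_ut).\tag{3}$$

**Lemma 3.** *The function $d$ is bounded away from zero on every $U_b$.*

*Proof.* Otherwise $d$ vanishes at a point $t$ of some $U_b$. By (3), it vanishes at every $g_u(t)$. These points are dense in each $U_c$, so $d=0$ on each $U_c$.

Since $U_b$ need not be connected, we next show that $d=0$ on $J_b$. Let $a,a'\in\Sigma_b^-$, and let $t\in J_b$ have dense forward orbit in $\Omega$. Such $t$ are dense in $J_b$, because the points with dense forward orbit form a dense union of stable leaves.

For some large $n$, both $f^n\gamma_a(t)$ and $f^n\gamma_{a'}(t)$ lie in the interior of one rectangle $R_c$. Near $t$ we then have $f^n\gamma_a=\gamma_e\circ h$ and $f^n\gamma_{a'}=\gamma_{e'}\circ h$, with $e,e'\in\Sigma_c^-$ and the same $C^2$ map $h$ into $U_c$. So
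$$D_a(t)-D_{a'}(t)=h'(t)\,(D_e-D_{e'})(h(t))=0 .$$

By continuity, $D_a$ is independent of $a$ on each $J_b$. Let $H$ be a primitive of this common function. By (2), $\log|g_u'|+H\circ g_u-H$ is a constant $c_u$ for each two-letter word $u$. Summing along a periodic code puts every $\hat\lambda(p)$ in the rational span of these finitely many constants. This contradicts (NL). ∎

There is now a single $K$ for which all the pairs
$$(\nu_b,X)\qquad\text{and}\qquad\big(P_b,\ a\mapsto D_a(t)\big),\quad t\in U_b,$$
are $K$-regular. Indeed, in both cases the image of the cylinder given by a word $u$ has diameter $\asymp\sup|g_u'|$. In the first case the diameter is $|g_u(J_{u_n})|$, and in the second we use (3) and Lemma 3. The chain rule then gives the required ratios.

**Lemma 4.** *There are $C,\kappa_1>0$ such that, for any measurable choice of primitives $G_a$ of $D_a$ and any $\sigma>0$,*
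$$(P_b\otimes P_b\otimes\nu_b)\big\{(a,a',x):|(G_a-G_{a'})(X(x))|\le\sigma\big\}\le C\sigma^{\kappa_1}.$$

*Proof.* We may assume $\sigma<1$. Write $G=G_a-G_{a'}$ and let $0<s<1$. Fixing $a'$ and $x$, Lemma 2(a) for the second pair shows that $|G'(X(x))|\le s$ has probability $O(s^\kappa)$.

Now fix $a$ and $a'$. Cut $J_b$ into $O(s^{-1/\alpha})$ intervals on which $G'$ varies by at most $s/2$. If $|G'|>s$ somewhere on one of them, then $|G'|\ge s/2$ throughout it. Its intersection with $\{|G|\le\sigma\}$ is then an interval of length at most $4\sigma/s$.

By Lemma 2(a) for $(\nu_b,X)$, the total probability is $O\big(s^\kappa+s^{-1/\alpha}(\sigma/s)^\kappa\big)$. Take $s=\sigma^{\alpha\kappa/3}$. ∎

## 5. Proof of Theorem 1

Let $|\xi|$ be large. Define $r$ and $T$ by
$$|\xi|=r^{-2-\alpha/2},\qquad T=|\xi|r^2=r^{-\alpha/2}.$$
Partition each $\Sigma_b^+$ into cylinders of size $r$. Their words $u=u_0\dots u_n$ satisfy $|g_u'|\asymp r$ and $n\asymp\log T$.

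**Averaging.** Group these words by their length and last letter $b$, and shift each group by $n$. By invariance and (1), $\int e^{i\xi\phi}\chi\,d\mu$ is a sum of $O(\log T)$ terms
$$\mathcal I=\int_E\int_{\Sigma_b^+}e^{i\xi\phi_a(X(x))}\chi_a(X(x))\,\varrho(a,x)\,d\nu_b(x)\,dP_b(a).$$
Here $\phi_a=\phi\circ f^{-n}\gamma_a$, $\chi_a=\chi\circ f^{-n}\gamma_a$, and $E$ is the set of pasts that end in a word of the group and have $\chi_a\not\equiv0$.

Let $a=eu\in E$. The arc $f^{-n}\gamma_a=\gamma_e\circ g_u$ has length $O(r)$ and meets $\operatorname{supp}\chi$, so $|\partial_u\phi|\asymp1$ on it. We have
$$\log|\phi_a'|=\log|(\phi\circ\gamma_e)'|\circ g_u+\log|g_u'| .$$
The first term has $\alpha$-Hölder seminorm $O(r^\alpha)$. By (2), the second has derivative $D_a+O(r)$. Hence, for a suitable primitive $G_a$ of $D_a$,
$$|\phi_a'|\asymp r,\qquad\|\phi_a'\|_{C^\alpha}=O(r),\qquad\log|\phi_a'|=G_a+O(r^\alpha).\tag{4}$$

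**Linearizing.** Split the inner integral over the cylinders $w$ of our partition. Put $t_w=\min_wX$ and $z_{a,w}=\xi r\phi_a'(t_w)$, so that $|z_{a,w}|\asymp T$. On $w$, (4) gives
$$\xi\phi_a(X)=\xi\phi_a(t_w)+z_{a,w}\frac{X-t_w}{r}+O(|\xi|r^{2+\alpha}).$$
The error is $O(1/T)$, and the amplitude $\chi_a\varrho$ is constant on $w$ up to $O(T^{-c})$. Therefore
$$|\mathcal I|\lesssim T^{-c}+\sum_w\nu_b(w)\int_E|\hat m_{w,r}(z_{a,w})|\,dP_b(a).\tag{5}$$

**Avoiding the bad frequencies.** Let $p_{w,j}=P_b\{a\in E:z_{a,w}\in[j,j+1)\}$. If $z_{a,w}$ and $z_{a',w}$ lie in the same unit interval, the logarithms of their moduli differ by $O(1/T)$. By (4), we then have $|G_a-G_{a'}|=O(1/T)$ on all of $X(w)$. So Lemma 4 gives
$$\sum_w\nu_b(w)\sum_jp_{w,j}^2\lesssim T^{-\kappa_1}.$$

Apply Lemma 2(b) with $\varepsilon=\kappa_1/2$ and with $CT$ in place of $T$. For each $w$, the integrand in (5) is at most $T^{-\eta}$ unless $\lfloor z_{a,w}\rfloor$ belongs to a set $B_w$ of $O(T^{\kappa_1/2})$ integers. By Cauchy–Schwarz,
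$$\sum_w\nu_b(w)\sum_{j\in B_w}p_{w,j}\lesssim\big(T^{\kappa_1/2}\,T^{-\kappa_1}\big)^{1/2}=T^{-\kappa_1/4}.$$
Hence $|\mathcal I|\lesssim T^{-c}+T^{-\eta}+T^{-\kappa_1/4}$, with exponents independent of $\phi$ and $\chi$. There are $O(\log T)$ such terms, and $T=|\xi|^{\alpha/(4+\alpha)}$. ∎

This completes the proof of the theorem. The appendices concern only the relation between (B) and (H).

## Appendix A. Proof of Proposition A

Bunching conditions that depend on the Hölder exponent also appear in [O, Appendix A].

Write $\lambda=|\partial_uf|$ and $\sigma=\|df|_{E^s}\|$. Let $h$ be a local stable holonomy, and put
$$p_n=f^np,\qquad q_n=f^nh(p),\qquad\Lambda_n=\prod_{j<n}\lambda(p_j),\qquad s_n=\prod_{j<n}\sigma(p_j).$$
Then $\operatorname{dist}(p_n,q_n)=O(s_n)$, and $\Lambda_ns_n^\beta$ decays exponentially. Since $\dim E^u=1$, the map $h$ is $C^1$ [PR], with the usual Jacobian formula
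$$\log|h'(p)|=\sum_{n\ge0}\big(\tau(p_n)-\tau(q_n)\big).\tag{6}$$

Choose uniformly $C^{2+\beta}$ charts $(x,y)$ centred at $p_n$ that send its local unstable and stable manifolds to the axes, isometrically on each axis at the origin. In these charts $f=(F,G)$, with $F(0,y)=0$ and $G(x,0)=0$. The unstable leaf of $q_n$ is a uniformly $C^2$ graph $y=Y_n(x)$, and
$$Y_{n+1}\big(F(x,Y_n(x))\big)=G(x,Y_n(x)).$$
At $q_n$ we have $F_y=0$, $G_x=O(s_n)$ and $G_{xx}=O(s_n^\beta)$. Differentiating once and twice at $x=0$ gives
$$|Y_{n+1}'|\le\frac{\sigma}{\lambda}(p_n)\,|Y_n'|+O(s_n),$$
$$|Y_{n+1}''|\le\frac{\sigma}{\lambda^2}(p_n)\,|Y_n''|+O\big(s_n^\beta+|Y_n'|+|Y_{n+1}'|\big).$$
Products of $\lambda^{-1}$, and of $\sigma^{1-\beta}\lambda^{-2}$, decay exponentially along orbits. Dividing the inequalities by $s_{n+1}$ and $s_{n+1}^\beta$ therefore gives $Y_n'(0)=O(s_n)$ and $Y_n''(0)=O(s_n^\beta)$.

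Both $\tau$ and $\partial_u\tau$ are $\beta$-Hölder functions of the 2-jet of the leaf. So their values at $p_n$ and $q_n$ differ by $O(s_n^\beta)$. With compatible orientations, the derivative of the $n$th term of (6) is
$$\Lambda_n\Big(\partial_u\tau(p_n)-e^{\sum_{j\ge n}(\tau(p_j)-\tau(q_j))}\,\partial_u\tau(q_n)\Big)=O(\Lambda_ns_n^\beta).$$

By interpolation, a series has a Hölder sum if its terms are exponentially small and their Hölder norms grow at most exponentially. Apply this first to (6), and then to the differentiated series. It follows that $h$ is uniformly $C^{2+\alpha}$ for some $\alpha>0$. ∎

## Appendix B. Proof of Proposition B

The example is a limit of smooth systems with slower and slower decay. For other constructions of slow decay, see [BB].

Start with a smooth Axiom A diffeomorphism $f_0$ having a Smale–Williams solenoid attractor that satisfies (B). Let $\phi_0$ be the angular coordinate of the solid torus, so that $\phi_0f_0=S_0\phi_0$. Take the base map $S_0$ close to doubling, with $S_0(0)=0$ and $S_0'(0)>2$.

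We work with triples $(f,\phi,S)$ in a small closed $C^1$-neighbourhood of $(f_0,\phi_0,S_0)$, with $f=f_0$ outside the solid torus and $S(0)=0$. Throughout this neighbourhood:

- $f$ is Axiom A, its attractor $\Omega_f$ satisfies (B), and $\partial_u\phi\ne0$;
- $S'\ge3/2$, and $S'(0)\ge2^{1/s}$ for a fixed $s<1$;
- $f^{\pm1}$ and $S$ are $\Lambda$-Lipschitz for a fixed integer $\Lambda$.

If $\phi f=S\phi$ on $\Omega_f$, then by expansivity the conjugacies of structural stability identify $\phi$ with $\phi_0$. So $\phi$ sends the measure of maximal entropy of $f|_{\Omega_f}$ to that of $S$, which we denote by $\nu_S$. Also, each periodic orbit of $S$ lifts to one of $f$ with the same exponent.

Call a triple in the interior of the neighbourhood *good* if it is $C^\infty$ and $\phi f=S\phi$ near $\Omega_f$. Fix a good triple. Implied constants below may depend on it.

### Step 1: slow decay on the circle

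*Let $\varepsilon\in(0,1)$, and let $\ell=\Lambda^{-100n}$ with $n$ large. There is a smooth $\tilde S=S+w$ fixing $0$ such that*
$$|w^{(j)}|\le n^C\ell^{2-j}\quad(0\le j\le3),\qquad\text{and}\qquad\hat\nu_{\tilde S}(2\pi q)\ne O(q^{-\varepsilon})\quad(q\in\mathbb N).\tag{7}$$

Fix an integer $k>4/((1-s)\varepsilon)$ and put $L=n^3$. Consider the binary words $v$ of length $L$ that begin with $n^2$ zeros, have no run longer than $k$ in the remaining letters, and end in $1$. Prescribing every $k$th letter shows that there are at least $2^{(L-n^2)(1-1/k)-1}$ of them.

Let $h_v=h_{v_1}\circ\dots\circ h_{v_L}$ be the corresponding inverse branch of $S^L$ on $[0,1]$. The orbit of $h_v(0)$ has $L+1$ points. By the bound on runs, exactly one of them lies in a certain neighbourhood of $h_1(0)$ that is independent of $n$.

Cut the circle into cells of length $\ell$. Averaging over translations, we can place this grid so that at least half of these orbits stay at distance greater than $2\ell/L^2$ from it. Keep only those words.

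On each cell, replace $S$ by an affine map within $O(\ell^2)$ of it, with rational coefficients and slope a power of $1+\ell$. Keep $0$ fixed. Glue these maps by a partition of unity within distance $\ell/L^2$ of the grid. This gives the derivative bounds in (7).

Inverse branches move by $O(\ell^2)$. So each retained branch is now affine with rational coefficients on $[0,\ell^2]$. It maps this interval into itself, because of the initial zeros.

The slopes of these branches take $O(L/\ell)$ values. Hence at least $2^{L(1-2/k)}$ of them share one slope $1/B$, where $B\ge(3/2)^L$. Multiply the slope of $\tilde S$ on the cell of $h_1(0)$ by $\lceil B\rceil/B$, keeping its value at a rational point of that cell. Each branch uses this cell exactly once, so $B$ becomes an integer. The bounds and the rationality are preserved.

Let $q_0$ be a common denominator of the translation parts of these branches, and put $q=q_0B^N$. For small $\delta$, every $N$-fold composition maps $[0,\delta/q_0]$ into
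$$A=\{x:\operatorname{dist}(qx,\mathbb Z)\le\delta\}.$$
Since $\tilde S'(0)\ge2^{1/s}$, we have $\nu_{\tilde S}[0,\delta]\gtrsim\delta^s$. So, with constants independent of $N$ and $\delta$,
$$\nu_{\tilde S}(A)\gtrsim2^{-2LN/k}\delta^s\ge q^{-4/k}\delta^s .$$
If the Fourier coefficients were $O(q^{-\varepsilon})$, the Fejér kernel would give $\nu_{\tilde S}(A)\lesssim\delta+q^{-\varepsilon}$. Taking $\delta=q^{-\varepsilon}$ and $N\to\infty$ contradicts the choice of $k$.

### Step 2: lifting the perturbation

*There is $\alpha=\alpha(\Lambda)>0$ such that, for large $n$, any smooth $\tilde S$ fixing $0$ and satisfying the derivative bounds in (7) belongs to a good triple $(\tilde f,\tilde\phi,\tilde S)$. As $n\to\infty$, we have $\tilde f\to f$ in $C^{2+\alpha}$ and $\tilde\phi\to\phi$ in $C^{1+\alpha}$.*

On the $c\Lambda^{-n}$-neighbourhood $V$ of $\Omega_f$, put $\phi_n=\phi\circ f^{-n}$. For small $c$ we have $S^n\phi_n=\phi$. So locally $\phi_n=h\circ\phi$, where $h$ is an inverse branch of $S^n$. Using lifts of the circle maps, define real functions on $V$ by
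$$u=(S^n\tilde S-S^{n+1})\circ\phi_n,\qquad v=(\tilde S^n-S^n)\circ\phi_n .$$
Let $\zeta$ be a cutoff supported in $V$, equal to $1$ on the neighbourhood of half the radius, with $\|\zeta\|_{C^j}=O(\Lambda^{jn})$. Let $Y^t$ be the flow of a smooth vector field with $d\phi(Y)=1$ near $\Omega_f$. Set
$$\tilde f(p)=Y^{\zeta(p)u(p)}(f(p)),\qquad\tilde\phi=\phi+\zeta v .$$

Locally $u=U\circ\phi$, where
$$U=(w\circ h)\int_0^1(S^n)'(S\circ h+t\,w\circ h)\,dt .$$
The integral is $O(1/h')$ by bounded distortion. Among the derivatives of $\zeta u$ of order at most two, every term containing a factor $w$ or $w'$ is $O(n^C\Lambda^{10n}\ell)$. The only other term is $O(|w''|\,h')=O(n^C(2/3)^n)$. The chain rule, together with telescoping $\tilde S^n-S^n$, thus gives
$$\|\zeta u\|_{C^2}\lesssim n^C(2/3)^n,\qquad\|\zeta u\|_{C^3}\lesssim\ell^{-2},$$
$$\|\zeta v\|_{C^1}\lesssim\ell^{1/2},\qquad\|\zeta v\|_{C^2}\lesssim\ell^{-1}.$$
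Interpolation gives the claimed convergence, with $\alpha$ depending only on $\Lambda$.

By shadowing, $\Omega_{\tilde f}$ lies within $O(\|u\|_\infty)=O(\ell)$ of $\Omega_f$. So near $\Omega_{\tilde f}$ we have $\zeta=1$, and
$$S^n\phi_n\tilde f=\phi\tilde f=\phi f+u=S^n\tilde S\phi_n .$$
Both $\phi_n\tilde f$ and $\tilde S\phi_n$ lie within $O(\Lambda^n\ell)$ of $S\phi_n$, and $S^n$ is injective at that scale. Hence $\phi_n\tilde f=\tilde S\phi_n$. Since $\tilde\phi=\tilde S^n\phi_n$ there, we get $\tilde\phi\tilde f=\tilde S\tilde\phi$.

### Step 3: the limit

Fix infinitely many periodic orbits of $S_0$ other than $0$, and follow them by continuation. Enumerate all possible nontrivial integer relations among their exponents.

At stage $j$, Step 1 gives $\tilde S$ and an integer $q_j>j$ with
$$|\hat\nu_{\tilde S}(2\pi q_j)|>q_j^{-1/j}.$$
An arbitrarily small smooth change of the derivative at one periodic point also makes the $j$th relation fail. Both conditions are $C^1$-open in $\tilde S$. Lift the perturbation by Step 2. At each stage, take $n$ so large that the triples converge in $C^{2+\alpha}\times C^{1+\alpha}\times C^1$ and all these open conditions hold in the limit.

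The limit satisfies $\phi f=S\phi$ on $\Omega_f$, as well as (B) and (NL). For its measure of maximal entropy $\mu$, the integrals $\int e^{2\pi iq\phi}d\mu$ have no polynomial decay. By a partition of unity on the circle, polynomial decay fails for some cutoff $\chi$ and some real $C^{1+\alpha}$ phase that lifts $\phi$ near $\operatorname{supp}\chi$. ∎
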